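\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-steady state heat conduction in polygonal composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fokas Method is applied to heat conduction in a planar body assembled from polygonal pieces. Suppose the pieces have a common diffusivity and arbitrary conductivities, and that the angles between boundary and interface lines are rational multiples of $\pi$. We prove that the global relations close into one matrix Riemann--Hilbert problem of finite size, with a jump that is a rational function of exponentials. The temperature, for all initial data, follows by quadratures from a single matrix function. This covers every homogeneous rational polygon, and for homogeneous polygons we show that rational angles are necessary. The same Riemann--Hilbert problem characterizes the eigenfunctions. For arbitrary angles and arbitrary materials we obtain the temperature as a convergent series of integrals of known quantities.
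\end{abstract}

\section{Introduction}

Few composite bodies are simple stacks of layers. A masonry wall or the corner of a room has a cross section made of polygonal pieces. Let $\Omega\subset\mathbb R^2$ be such a cross section: a bounded Lipschitz polygon, not necessarily convex or simply connected. Cut it into triangles $T$ that meet edge to edge, each made of one material with conductivity $\kappa_T>0$ and heat capacity $\rho_T>0$. The temperature is the finite-energy solution of
\begin{equation}\label{heat}
\rho_Tu_t=\kappa_T\Delta u\quad\text{in each }T,\qquad u(\cdot,0)=u_0\in L^2(\Omega).
\end{equation}
Both $u$ and $\kappa\,\partial_nu$ are continuous across interior edges. On each boundary edge either $u=0$ or $\partial_nu=0$.

For layered walls, Deconinck, Pelloni and Sheils \cite{DPS} solved this problem by the Fokas Method. Each layer supplies a global relation between transforms of the unknown interface values, and the symmetries of the dispersion relations produce as many equations as there are unknowns. The result involves known quantities only. The approach now extends to variable coefficients in one dimension \cite{FD}.

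In two dimensions, global relations and integral representations are available for all convex polygons \cite{F}. The difficulty is to eliminate the unknowns. This has been done for special shapes, such as the equilateral triangle \cite{DF,KF} and the semi-strip \cite{AF}. Fokas and Kapaev \cite{FK} put forward matrix Riemann--Hilbert problems as the mechanism for general polygons, and worked out several simple polygons for Laplace's equation. Beyond such cases the global relation has been treated by functional analysis \cite{Ashton} or numerically \cite{CFF}. In diffraction theory, matrix Wiener--Hopf problems are known for strips and wedges \cite{KK}, and scattering by a polygon has been reduced to difference and Fredholm equations \cite{Bernard}. For homogeneous polygons, Hannay and Thain \cite{HT} gave an exact multiple-diffraction series for the Green's function. We know of no finite Riemann--Hilbert formulation for a general rational polygon, even a homogeneous one.

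Call an edge \emph{reflecting} if it lies on $\partial\Omega$ or separates different conductivities, and \emph{transparent} otherwise. Call the composite \emph{rational} if all angles between the lines of reflecting edges are rational multiples of $\pi$. Regular polygons, L-shaped domains and checkerboards are examples. Our main result, Proposition~\ref{p:rh}, reduces \eqref{heat} for every rational composite of common diffusivity $\kappa_T/\rho_T$ to a uniquely solvable Riemann--Hilbert problem of finite size with elementary jumps. Proposition~\ref{p:nec} is a converse.

Several ingredients have antecedents. Our unknowns are truncated versions of the wedge amplitudes of Malyuzhinets \cite{Mal}, and transparent edges are the virtual sides of \cite{CFF}. Rational angles play a related part in embedding formulae \cite{CS}. The idea of attaching one unknown to each vertex and direction comes from the theory of exponential integrals of closed one-forms, where Kontsevich and Soibelman \cite{KS} find rational Stokes matrices.

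Section~\ref{s:v} treats the wedges meeting at one vertex. Section~\ref{s:p} couples the vertices and solves the problem for arbitrary angles. Section~\ref{s:r} treats rational angles. Eigenfunctions and unequal diffusivities are the subject of Section~\ref{s:o}.

\section{Wedges meeting at a vertex}\label{s:v}

Until Section~\ref{s:d} the diffusivity is common, and we scale time so that $\rho_T=\kappa_T$. The operator $L=-\kappa^{-1}\nabla\cdot\kappa\nabla$ is self-adjoint and nonnegative in $L^2(\Omega,\kappa\ud x)$. Fix $\vartheta\in(\pi/4,\pi/2)$ and let $D_r=\{|k|\ge r,\ |\arg k|\le\vartheta\}$. With $f=u_0$ and $\partial D_r$ oriented upward,
\begin{equation}\label{inv}
u(x,t)=\frac1{\pi i}\int_{\partial D_r}ke^{k^2t}\,U(x,k)\ud k,\qquad U=(L+k^2)^{-1}f,
\end{equation}
for any $r>0$. So it suffices to find $U$ for $k\in D_{k_0}$, with $k_0$ as large as we please.

The function $U$ is H\"older continuous on $\overline\Omega$, with some exponent $\mu_0\in(0,1)$ and norm at most $C(\|LU\|+\|U\|)$ \cite{Groger}. Away from the vertices it is $H^2$ in each triangle \cite[Ch.~4]{McLean}. Rescaling the local $H^2$ estimate bounds the $L^2$ norm of its second derivatives by $O(r^{\mu_0-1})$ on a dyadic annulus of radius $r$ about a vertex. Hence $U\in W^{2,p}(T)$ for some $p>1$. Normal derivatives on the sides lie in $L^p$, and Green's formula applies.

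Let $\alpha_0$ be the smallest angle of the triangulation, and $\ell_0$, $\ell_1$ its shortest and longest edge lengths. Put
\[
d_0=\ell_0\sin\frac{\alpha_0}3,\qquad n_0=\Big\lceil\frac{3\pi}{2\alpha_0}\Big\rceil,\qquad d=\frac{d_0}{n_0},\qquad\delta=\frac d{6\ell_1}<\frac{\alpha_0}8 .
\]

\paragraph{The global relation.}
For $\theta\in\mathbb C$ let $\xi=k(\cos\theta,\sin\theta)$ and $b=\Im\theta$. Let $\Gamma$ be the upward curve
\begin{equation}\label{gam}
\Gamma=\{a+ib:\ \tan a=\tan(\arg k)\tanh b,\ |a|<\pi/2\},
\end{equation}
on which $k\sin\tau$ is imaginary. It is a graph over the imaginary axis with slope at most $\tan\vartheta$, and $\Gamma=-\Gamma$. Every $\theta$ is uniquely $\varphi+\tau$ with $\varphi$ real and $\tau\in\Gamma$. We call $\varphi$ the \emph{direction} of $\theta$, because
\begin{equation}\label{dir}
\Re\xi=m\,\omega_\varphi,\qquad\omega_\varphi=(\cos\varphi,\sin\varphi),\qquad m=\Re(k\cos\tau)\ge(\Re k)\cosh b.
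\end{equation}
A \emph{strip} is the set of $\theta$ with direction in a given interval.

Let $[p,q]$ be an oriented side of $T$, with length $\ell$, direction $\alpha$ and left normal $n$. Define
\[
W^T_{pq}(\theta)=\int_{[p,q]}e^{-\xi\cdot x}\big(\partial_nU+(\xi\cdot n)U\big)\ud s=-W^T_{qp}(\theta).
\]
The same transform, normalized at $p$, is
\[
\Phi^T_{pq}(\theta)=e^{\xi\cdot p}W^T_{pq}=\int_0^\ell e^{-kr\cos(\theta-\alpha)}\big(\partial_nU+k\sin(\theta-\alpha)U\big)\ud r .
\]
These functions are entire and $2\pi$-periodic. If $T$ has vertices $v,p,q$ in counterclockwise order, Green's formula gives the global relation
\begin{equation}\label{gr}
W^T_{vp}+W^T_{pq}+W^T_{qv}=\hat f_T(\theta):=\int_Te^{-\xi\cdot x}f\ud x.
\end{equation}

Consider the symmetry $\theta\mapsto\theta^*=2\alpha-\theta$. The interface conditions say that the odd part of $\Phi^T_{pq}$, and $\kappa_T$ times its even part, are the same for the two triangles $T,T'$ along the edge. Equivalently, for each of the two triangles,
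\begin{equation}\label{fres}
\Phi^T_{pq}(\theta)=R\,\Phi^T_{pq}(\theta^*)+(1+R)\,\Phi^{T'}_{pq}(\theta),\qquad R=\frac{\kappa_{T'}-\kappa_T}{\kappa_{T'}+\kappa_T}.
\end{equation}
On a boundary edge the last term is absent, and $R=1$ (Dirichlet) or $R=-1$ (Neumann).

\paragraph{The unknowns.}
The maps $\varphi\mapsto2\alpha-\varphi$ of the reflecting edges generate a countable group. Call a direction \emph{generic} if none of its images is parallel or perpendicular to an edge. In each corner $c=(T,v)$ choose a generic direction $\beta_c$ within $\alpha_0/4$ of the bisector. It divides the corner into two \emph{half-corners}, whose angles lie in $[\alpha_0/4,\ \pi/2-3\alpha_0/4]$.

A half-corner $s$ has a closed interval of directions $I_s$ and is bounded by one side $[v,p]$ of $T$. Put $\Phi_s=\Phi^T_{vp}$. Directions within $\delta$ of $I_s$ make an acute angle with this side. For those directions $\Phi_s$ is therefore bounded, and
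\begin{equation}\label{lim}
\Phi_s(\theta)\to\pm iU(v)\quad\text{uniformly as }b\to\pm\infty .
\end{equation}
By \eqref{gr}, the two functions of a corner differ by
\begin{equation}\label{J}
J_c:=\Phi^T_{vq}-\Phi^T_{vp}=e^{\xi\cdot v}\big(W^T_{pq}-\hat f_T\big).
\end{equation}
Let $\mathcal X$ be the Banach space of families $J=(J_c)$, with $J_c$ analytic in the strip $|\varphi-\beta_c|<\delta$, normed by $\max_c\sup|J_c|\cosh b$. On that strip $|e^{-\xi\cdot(x-v)}|\le e^{-m|x-v|\sin(\alpha_0/2)}$ for $x\in T$. Thus
\begin{equation}\label{data}
|e^{\xi\cdot v}\hat f_T|\le C\|f\|/m,
\end{equation}
and $e^{\xi\cdot v}W^T_{pq}$ decays exponentially in $m$. The family \eqref{J} belongs to $\mathcal X$.

\paragraph{The vertex kernel.}
We now recover the $\Phi_s$ from the $J_c$. Let the corners at $v$ occupy the intervals $\alpha_{j-1}'<\varphi<\alpha_j'$, with conductivities $\kappa_j$. Regard them as the layers of a one-dimensional wall in the angular variable. The wall is a ring if $v$ is interior, and otherwise it carries the conditions of the two boundary edges.

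Let $\mathcal G(\varphi',\varphi;\mu)$ be the Green's function of $\mu^2-\partial_{\varphi'}^2$ in this wall, with source $\varphi$. For $\varphi'$ in layer $j$ and $\varphi$ in layer $l$,
\[
2\partial_\varphi\mathcal G=\delta_{jl}\operatorname{sgn}(\varphi'-\varphi)e^{-\mu|\varphi'-\varphi|}+y_{jl},\qquad
y_{jl}(\varphi',\varphi;\mu)=\sum_{\sigma',\sigma}a_{\sigma'\sigma}(\mu)\,e^{-\mu(d_{\sigma'}(\varphi')+d_\sigma(\varphi))}.
\]
Here $\sigma'$ and $\sigma$ run over the two ends of layers $j$ and $l$, and $d_\sigma$ is the affine function giving the distance from the end $\sigma$. Matching amplitudes at the ends gives
\[
a(\mu)=(I-SE(\mu))^{-1}S\operatorname{diag}(\pm1),
\]
with $+$ at right ends and $-$ at left ends. The matrix $S$ reflects with coefficient $-R$ and transmits with coefficient $1+R$. It is orthogonal for the weights $\kappa_j$. The matrix $E(\mu)$ interchanges the ends of each layer and multiplies by $e^{-\mu(\alpha'_j-\alpha'_{j-1})}$. So $a$ is rational in exponentials, and
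\begin{equation}\label{abd}
|a(\mu)|\le C/(1-e^{-\alpha_0\Re\mu}),\qquad\Re\mu>0 .
\end{equation}
The polar part of $\mathcal G$ at $\mu=0$, if there is one, is constant in each layer. Hence $y_{jl}$ is regular at $\mu=0$ for real arguments, and by analyticity also for complex ones. Define
\begin{equation}\label{K}
K_{jl}(\theta',\theta)=\frac{\delta_{jl}}{\theta'-\theta}+\int_0^\infty y_{jl}(\theta',\theta;\mu)\ud\mu .
\end{equation}
We need three properties.

(a) The integral over $[0,1]$ is entire, and by \eqref{abd} it is $O(1+|b|+|b'|)$ on bounded strips. The rest is a sum of integrals $\int_1^\infty a_{\sigma'\sigma}e^{-\mu z}\ud\mu$, with $z=x\pm\tau\pm\tau'$ and $x=d_{\sigma'}(\varphi')+d_\sigma(\varphi)$. If $x>0$, the slope bound on $\Gamma$ gives $|\arg z|\le\pi/2+\vartheta$ and $|z|\ge x\cos\vartheta$. Turning the path about $\mu=1$ through the angle $-\frac12\arg z$ continues each integral to these $z$, with the bound $C/|z|$. We always mean this continuation.

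(b) As a function of $\theta'$, the even part of $K_{jl}$ about an interface, and $\kappa_j$ times its odd part, are the same for the two adjacent layers. At a Dirichlet end $K_{jl}$ is odd, and at a Neumann end it is even. Indeed, a solution of $y''=\mu^2y$ has even part $y(\alpha)\cosh\mu\tau$ and odd part $y'(\alpha)\sinh(\mu\tau)/\mu$ about $\alpha$. So $2\partial_\varphi\mathcal G$ has these properties. Integration in $\mu$ gives them for $K_{jl}$ when $\theta$ is real and $\tau$ is small, and analytic continuation does the rest.

(c) For fixed $\theta$, $K_{jl}$ has opposite limits as $b'\to\pm\infty$. Only the integral over $[0,1]$ contributes. At $\theta'=a'+ib'$ its integrand is
\[
y_{jl}(a',\theta;\mu)\cos\mu b'+i\,\partial_{\theta'}y_{jl}(a',\theta;\mu)\,\frac{\sin\mu b'}\mu .
\]
The limits are $\pm\frac{i\pi}2\partial_{\theta'}y_{jl}|_{\mu=0}$. They do not depend on $a'$, since $y_{jl}$ is affine in $\theta'$ at $\mu=0$.

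Let $s$ be half of corner $l$, and let $\theta$ have direction interior to $I_s$. Integrate $\kappa_jK_{jl}(\theta',\theta)\Phi_{s'}(\theta')$ around the strip of each half-corner $s'$ at $v$, truncated at $|b'|=B$, and add. The integrals along edge directions cancel by (b) and the interface and boundary conditions, because odd functions integrate to zero on $\Gamma$. The top and bottom cancel as $B\to\infty$, by (c) and \eqref{lim}. The lines $\beta_j+\Gamma$ and one residue remain.

\begin{prop}\label{p:v}
For a half $s$ of corner $l$ at $v$, and directions interior to $I_s$,
\begin{equation}\label{V}
\Phi_s(\theta)=(\mathcal VJ)_s(\theta):=-\frac1{2\pi i}\sum_j\frac{\kappa_j}{\kappa_l}\int_{\beta_j+\Gamma}K_{jl}(\theta',\theta)J_j(\theta')\ud\theta' .
\end{equation}
For any $J\in\mathcal X$, the function $(\mathcal VJ)_s$ continues analytically to all directions within $\delta$ of $I_s$. There $|(\mathcal VJ)_s|\le C\|J\|\cosh b$, with $C$ independent of $k$.
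\end{prop}

For the last two assertions, (a) covers everything except the Cauchy term of \eqref{K}. In that term, move the contour by $\delta/2$ away from $\theta$. If $\theta$ has crossed $\beta_l+\Gamma$, the continuation acquires the additional term $\pm J_l(\theta)$.

\medskip\noindent{\bf Remark.} At an interior vertex of a homogeneous body, $K=\frac12\cot\frac12(\theta'-\theta)$. In general the kernel is built from the solution of a layered wall, the problem of \cite{DPS}, and no corner exponents have to be computed.

\section{Polygons with arbitrary angles}\label{s:p}

Next we express every side transform, and hence $J$, through the $\Phi_s$.

Fix a generic direction $\varphi$ and put $\omega=\omega_\varphi$. A side of $T$ is an \emph{entry} or an \emph{exit} side according as $\omega$ points into or out of $T$ across it. Its \emph{foot} is the endpoint of smaller height $\omega\cdot x$. We normalize its transform at the foot, and write $\psi\in(0,\pi/2)$ for the angle between the side and $\omega$.

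A triangle has two entry sides exactly when $\omega$ points into one of its corners. Then $\varphi\in I_s$ for a half $s$ of that corner, and we call the side of $s$ \emph{selected}. Its transform is $\Phi_s$. If $\varphi=\beta_c$, either one of the two sides may be the selected one. Every triangle thus has exactly one unselected entry side. We use two substitutions.
\begin{enumerate}
\item[(A)] Replace the transform of an exit side by \eqref{fres}, dropping terms with zero coefficient. The new transforms belong to entry sides, for the directions $\varphi^*$ and $\varphi$. They have the same foot and the same $\psi$.
\item[(B)] Replace the transform of an unselected entry side, with foot $p$, by means of \eqref{gr}. This produces the known term $\pm e^{\xi\cdot p}\hat f_T$ and the transforms of the other two sides, each of which is an exit side or is selected. A side with foot $p'$ has coefficient $\pm e^{-\xi\cdot(p'-p)}$.
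\end{enumerate}
A \emph{step} consists of applying (A) to all exit terms and then (B) to all unselected entry terms. Known and selected terms are kept.

This process advances through the body at a definite rate. In (B), let the side be $[p,q]$, let $r$ be the third vertex, and let $\alpha$ be the angle at $p$. The vectors $\omega$ and $r-p$ point to the same side of the line $pq$, so the angle between them is $|\psi-\alpha|$.

If $\alpha<\psi$, the side $[p,r]$ has angle at most $\psi-\alpha_0$. If $\alpha>\psi$, then $\omega$ points into the corner at $p$, so $[p,r]$ is selected. In both cases $\omega\cdot(r-p)\ge d_0$. In particular $p$ is the lowest point of $T$.

Now consider $[q,r]$. If $\psi\le\pi/2-\alpha_0/3$, then also $\omega\cdot(q-p)\ge d_0$. Otherwise the line $pq$ is within $\alpha_0/3$ of the perpendicular to $\omega$. The line $qr$ is then at least $2\alpha_0/3$ from that perpendicular, and its angle is at most $\psi-\alpha_0/3$.

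So the foot never descends. From one exit side to the next, either the foot rises by at least $d_0$ or $\psi$ drops by at least $\alpha_0/3$. The second alternative cannot occur $n_0$ times in a row. Also, each step multiplies the sum of the moduli of the constant coefficients by at most $9$. Finally, $\xi(\theta^*)$ is the mirror image of $\xi(\theta)$, so every exponential can be written in terms of $\xi(\theta)$. We have proved the following.

\begin{lemma}\label{l:t}
Start from an exit side for a generic direction. The terms produced in step $n$ have the form $C_\gamma e^{-\xi(\theta)\cdot Z_\gamma}X_\gamma(g_\gamma\theta)$. Here $g_\gamma$ is a product of reflections, and $X_\gamma$ is a known term, a selected transform or an exit transform. Moreover
\[
\sum_\gamma|C_\gamma|\le9^n,\qquad|Z_\gamma|\le n\ell_1,\qquad\omega\cdot Z_\gamma\ge\max(0,\,dn-d_0).
\]
\end{lemma}

The identity obtained after $n$ steps holds for all $\theta$. Let the direction of $\theta$ be within $\delta$ of $\varphi$. Then the known terms $X_\gamma$ are $O(\|f\|e^{m\delta\ell_1})$, and the exit transforms are $O((1+|\xi|)e^{m\delta\ell_1})$. Fix $m_0$ with $9e^{-m_0d/2}\le1/2$. For $m\ge m_0$ the exit terms tend to zero as $n\to\infty$. What remains is an absolutely convergent series in the data and the $\Phi_s$.

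Apply this with $\varphi=\beta_c$ to the side $[p,q]$ in \eqref{J}, which is an exit side. The factor $e^{\xi\cdot v}$ adds to each $Z_\gamma$ a vector of height at least $d_0$ and length at most $\ell_1$. Call the sum $Z'_\gamma$. For the terms of step $n$ and for $|\varphi-\beta_c|<\delta$,
\[
|e^{-\xi\cdot Z'_\gamma}|\,e^{m\delta\ell_1}\le e^{-m(dn-3n\delta\ell_1)}=e^{-mdn/2}.
\]
Therefore
\begin{equation}\label{P}
J_c=F_c+(\mathcal P\Phi)_c,\qquad(\mathcal P\Phi)_c(\theta)=\sum_{\gamma\text{ selected}}\pm C_\gamma e^{-\xi\cdot Z'_\gamma}\,\Phi_{s(\gamma)}(g_\gamma\theta),
\end{equation}
where $F_c$ is $-e^{\xi\cdot v}\hat f_T$ plus the sum of the known terms. With \eqref{data} we obtain
\begin{equation}\label{Pbd}
|F_c|\le C\|f\|/m,\qquad\sum_\gamma|C_\gamma e^{-\xi\cdot Z'_\gamma}|\le Ce^{-md/2}.
\end{equation}
Each $g_\gamma\theta$ has direction within $\delta$ of $I_{s(\gamma)}$. By Proposition~\ref{p:v} and \eqref{dir}, $\mathcal{PV}$ maps $\mathcal X$ into itself, and for $k\in D_{k_0}$ with $k_0$ large,
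\begin{equation}\label{contr}
\|\mathcal{PV}\|\le C\sup_b\,e^{-md/2}\cosh^2b\le e^{-d\Re k/4}\le\tfrac12 .
\end{equation}
The equation $J=F+\mathcal{PV}J$ is thus solved by its Neumann series.

It remains to recover $U$. The substitution $k\sin\tau=i\zeta$ in the Fourier representation of the fundamental solution gives
\[
\frac1{2\pi}K_0(k|z|)=\frac1{4\pi i}\int_{\varphi+\Gamma}e^{-\xi\cdot z}\ud\theta\qquad\text{if }\omega_\varphi\cdot z>0,
\]
where $K_0$ is the modified Bessel function. Let $x$ be interior to $T$. For each counterclockwise side $e$ choose a generic direction $\varphi_e$, so close to the outward normal that $\omega_{\varphi_e}\cdot(y-x)>0$ on $e$. Green's representation becomes the formula of \cite{F}:
\begin{equation}\label{rep}
U(x)=\frac1{2\pi}\int_TK_0(k|x-y|)f(y)\ud y-\frac1{4\pi i}\sum_e\int_{\varphi_e+\Gamma}e^{\xi\cdot x}\,W^T_e(\theta)\ud\theta .
\end{equation}
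Each $e$ is an exit side for $\varphi_e$, so Lemma~\ref{l:t} expresses $W_e^T$ through the data and the $\Phi_s$.

Suppose only $n$ terms of the Neumann series are kept. The factor $e^{-\xi\cdot(p-x)}$ at the foot $p$ of $e$ decays exponentially in $m$. By \eqref{contr}, the error in \eqref{rep} on $\partial D_r$ is at most $C_x\|f\|e^{-4c_0nr}$, where $c_0=d\cos\vartheta/16$. Also $\int_{\partial D_r}|ke^{k^2t}\ud k|\le Ct^{-1}e^{2r^2t}$. Choosing $r=c_0n/t$ gives the estimate below.

\begin{prop}\label{p:s}
Let the diffusivity be common, and let the angles and conductivities be arbitrary. There is $k_0$ such that for $k\in D_{k_0}$ the unknown transforms are
\begin{equation}\label{series}
\Phi=\mathcal V\sum_{j=0}^\infty(\mathcal{PV})^jF ,
\end{equation}
with $\mathcal V$, $\mathcal P$ and $F$ given by \eqref{V} and \eqref{P}. The solution of \eqref{heat} follows from Lemma~\ref{l:t}, \eqref{rep} and \eqref{inv}. If $n$ terms are kept and $r=c_0n/t\ge k_0$, the error at an interior point $x$ of a triangle is at most $C_xt^{-1}\|u_0\|e^{-2c_0^2n^2/t}$.
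\end{prop}

\noindent{\bf Remarks.}
\begin{itemize}
\item Each term is a sum of iterated integrals of elementary functions and transforms of $u_0$. No eigenvalues occur, and the contrast is unrestricted.
\item The Gaussian rate is that of the method of images. For a homogeneous polygon, \eqref{series} is a relative of the diffraction series of \cite{HT}.
\end{itemize}

\section{Polygons with rational angles}\label{s:r}

Let the composite be rational, with one reflecting edge horizontal. Transparent edges may have any direction. Choose an even $N$ such that $h=\pi/N\le\delta$, and such that every edge direction in $\pi\mathbb Q$ lies in $h\mathbb Z$. The set $\Lambda=h(\mathbb Z+\frac12)$, taken modulo $2\pi$, is invariant under the reflections and consists of generic directions. Choose all $\beta_c$ in $\Lambda$. Let $S_\pm$ be the strips $0<\pm\varphi<h/2$.

Let $\mathbf x(\theta)$ be the finite vector with entries
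\[
\Phi^T_{pq}(\lambda+\epsilon\theta),\qquad\lambda\in\Lambda,\quad\epsilon=\pm1,
\]
where $[p,q]$ runs over the sides of all triangles and $p$ is the foot for the direction $\lambda$. For $\theta\in S_\pm$ we settle the tie at $\lambda=\beta_c$ by selecting the half-corner that contains the direction of $\lambda+\epsilon\theta$. Let $\Pi_\pm$ be the projection onto the selected entries, and put
\[
\Psi=\Pi_\pm\mathbf x\quad\text{in }S_\pm .
\]
The entries $\Psi_{v,\lambda,\epsilon}$ are indexed by a vertex $v$, a direction $\lambda\in\Lambda$ pointing from $v$ into $\Omega$, and a sign. There are $2N$ of them for each triangle.

\paragraph{The jump across $\Gamma$.}
Substitutions (A) and (B) use each of the relations \eqref{gr} and \eqref{fres} exactly once. At the points $\lambda\pm\theta$, those relations together with $\Psi=\Pi_\pm\mathbf x$ are therefore equivalent to the finite system
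\begin{equation}\label{sys}
\mathbf x=A_\pm(\theta)\mathbf x+\Pi_\pm^{\mathsf T}\Psi+\mathbf f_\pm .
\end{equation}
The rows of $A_\pm$ are given by (A) for exit sides and by (B) for unselected entry sides. They vanish for selected sides. Each nonzero entry is $R$, $1+R$ or $\pm\exp(-k\ell\cos(\lambda+\epsilon\theta-\alpha))$, where $\ell$ and $\alpha$ belong to an oriented edge. The vector $\mathbf f_\pm$ lists the known terms.

By Lemma~\ref{l:t}, $A_\pm^n\to0$ when $|\varphi|<\delta$ and $m\ge m_0$. So $Q_\pm=(I-A_\pm)^{-1}$ exists there, and
\begin{equation}\label{x}
\mathbf x=Q_\pm(\Pi_\pm^{\mathsf T}\Psi+\mathbf f_\pm)\quad\text{in }S_\pm .
\end{equation}
Thus \emph{a solution of the relations is determined by its selected entries, and these may be prescribed freely}. Since $\mathbf x$ is entire, the boundary values $\Psi_\pm$ from $S_\pm$ satisfy $\Psi_+=G\Psi_-+g$ on $\Gamma$, where
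\begin{equation}\label{G}
G=\Pi_+(I-A_-)^{-1}\Pi_-^{\mathsf T},\qquad g=\Pi_+(I-A_-)^{-1}\mathbf f_- .
\end{equation}
Only the entries with $\lambda=\beta_c$ jump, and they jump by $\pm J_c$. Expanding $(I-A_-)^{-1}$ reproduces \eqref{P}. Hence \eqref{Pbd} gives
\begin{equation}\label{Gbd}
|G-I|\le Ce^{-md/2},\qquad|g|\le C\|f\|/m\qquad(|\varphi|<\delta,\ m\ge m_0).
\end{equation}

\paragraph{The outer edges of the strip.}
Fix $v$ and $\alpha\in h\mathbb Z$, and put $\lambda=\alpha-h/2$, $\lambda'=\alpha+h/2$. Compare the half-corners selected just above $\lambda$ and just below $\lambda'$. They coincide, or they adjoin one transparent edge, or they adjoin a reflecting edge of direction $\alpha$. Put $R=0$ in the first two cases. Then \eqref{fres} gives
\begin{equation}\label{M}
\begin{pmatrix}\Psi_{v,\lambda,+}\\ \Psi_{v,\lambda',-}\end{pmatrix}(\tau+\tfrac h2)=
\begin{pmatrix}R&1+R\\1-R&-R\end{pmatrix}
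\begin{pmatrix}\Psi_{v,\lambda,-}\\ \Psi_{v,\lambda',+}\end{pmatrix}(\tau-\tfrac h2),\qquad\tau\in\Gamma .
\end{equation}
Along a boundary edge only one of $\lambda,\lambda'$ points into $\Omega$, and the block is the number $R=\pm1$. Together these blocks form a constant matrix $M$. It is orthogonal for the norm weighted by the conductivities, which we use from now on.

In view of \eqref{lim}, $\Psi$ solves the following Riemann--Hilbert problem. \emph{Find $\Psi$, analytic in $S_\pm$, bounded and continuous on their closures, and with limits at $\pm i\infty$, such that}
\begin{subequations}\label{rh}
\begin{align}
\Psi_+(\tau)&=G(\tau)\Psi_-(\tau)+g(\tau),&&\tau\in\Gamma,\label{rha}\\
\Psi(\tau+h/2)&=M\,\Psi(\tau-h/2),&&\tau\in\Gamma,\label{rhb}\\
\Psi(+i\infty)&=-\Psi(-i\infty).\label{rhc}
\end{align}
\end{subequations}
In the variable $e^{2iN\theta}$ the contour consists of two arcs from $0$ to $\infty$, and there is no shift.

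\paragraph{Solution of the Riemann--Hilbert problem.}
Write $M=e^{ih\nu}$, where $\nu$ is self-adjoint with eigenvalues in $[0,\nu_*]$ and $\nu_*<2N$. Let $P$ be the orthogonal projection onto $\ker\nu$. For any solution, $e^{-i\theta\nu}\Psi$ is $h$-periodic, with jump matrix $\tilde G=e^{-i\tau\nu}Ge^{i\tau\nu}$. The periodic Cauchy integral
\[
(\mathcal C\chi)(\theta)=-\frac1h\int_\Gamma\frac{\chi(\tau)\ud\tau}{1-e^{2iN(\theta-\tau)}}
\]
satisfies $\mathcal C_+\chi-\mathcal C_-\chi=\chi$. If $\chi$ is analytic for $|\varphi|<h/4$, we may move the contour by $h/8$ away from $\theta$, as in Proposition~\ref{p:v}. The kernel is then $O(\min(1,e^{2N(b-\Im\tau)}))$. In particular $\mathcal C\chi$ is bounded by $C\sup|\chi|\cosh b$, and so are the continuations of $\mathcal C_\pm\chi$ to that strip.

By \eqref{Gbd} and \eqref{dir}, $\sup|\tilde G-I|\cosh b$ tends to zero as $k\to\infty$ in the sector. After enlarging $k_0$, the equation
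\begin{equation}\label{Y}
Y=I+\mathcal C\big[(\tilde G-I)Y_-\big]
\end{equation}
is solved by iteration. Its solution satisfies $|Y-I|\le1/2$ and $Y_+=\tilde GY_-$. Since $\tilde G-I$ decays faster than any exponential in $b$, we have $Y\to I$ as $b\to-\infty$, and $Y=Y_0+O(e^{-2Nb})$ as $b\to+\infty$ for a constant matrix $Y_0$.

Let $\Psi$ be any solution of \eqref{rh}, and put $\chi=Y_+^{-1}e^{-i\tau\nu}g$. The function $Y^{-1}e^{-i\theta\nu}\Psi-\mathcal C\chi$ is entire and $h$-periodic. It is $O(e^{\nu_*b})$ as $b\to+\infty$, and it tends to $X_0=P\Psi(-i\infty)$ as $b\to-\infty$. Since $\nu_*<2N$, it is constant.

To find $X_0$, note that $PY_0\chi=Pg+O(e^{(\nu_*-2N)b})$ as $b\to+\infty$, so $PY_0\chi$ is integrable on $\Gamma$. Also $(Y-Y_0)\mathcal C\chi\to0$. Applying $P$ to \eqref{rhc} now gives
\begin{equation}\label{X0}
P(I+Y_0)X_0=\frac1h\int_\Gamma PY_0\chi\ud\tau .
\end{equation}
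This has exactly one solution in the range of $P$, because $|Y_0-I|\le1/2$. We have proved our main result.

\begin{prop}\label{p:rh}
Let the composite be rational, with common diffusivity and arbitrary conductivities. For $k\in D_{k_0}$, the selected transforms of the interface and boundary values are the unique solution of the finite Riemann--Hilbert problem \eqref{rh}. Its jump matrices are the constant matrix \eqref{M} and the matrix \eqref{G}, which is a rational function of finitely many exponentials. The solution is
\[
\Psi(\theta)=e^{i\theta\nu}\,Y(\theta)\Big(X_0+\mathcal C\big[Y_+^{-1}e^{-i\tau\nu}g\big](\theta)\Big),
\]
with $X_0$ given by \eqref{X0}. The matrix $Y$ is given by \eqref{Y} and does not depend on $u_0$. All side transforms follow algebraically from \eqref{x}. The solution of \eqref{heat} is then given by \eqref{rep} and \eqref{inv}, that is, by finitely many quadratures of $Y^{\pm1}$, elementary functions and $u_0$.
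\end{prop}

\noindent{\bf Remarks.}
\begin{itemize}
\item The matrix $Y(\theta,k)$ is the one special function that a rational composite requires. We do not claim that it is elementary, or that its size is minimal.
\item Replace every $\kappa_T=\rho_T$ by its reciprocal, and interchange the Dirichlet and Neumann conditions. Then $R$ becomes $-R$. This conjugates $A_\pm$, $G$ and $M$ by the constant matrix $\operatorname{diag}(\epsilon\kappa_T)$. So the same $Y$, up to this conjugation, solves a composite and its reciprocal. This is a non-steady counterpart of Keller's duality \cite{Keller}. In particular, one matrix function solves both the Dirichlet and the Neumann problem in a rational polygon.
\end{itemize}

\paragraph{Rational angles are necessary.}
Consider \eqref{rha} and \eqref{rhb} in any finite size, with any $h>0$ and any constant invertible $M=e^{ih\nu}$. Call the jumps \emph{rapid} if, for large $b$, the functions $G-I$ and $g$ are analytic in a strip about $\Gamma$ and are $O(e^{-nb})$ there for every $n$. The jumps of Proposition~\ref{p:rh} are rapid when $f$ vanishes near the vertices.

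For a bounded solution, $e^{-i\theta\nu}\Psi$ is a function of $w=e^{2\pi i\theta/h}$ with at most power growth at $w=0$. Its jump is analytic in a sector and vanishes at $0$ to infinite order. The Cauchy integral of this jump over a short arc has a uniform asymptotic power series at $0$. Subtracting it leaves a function that is meromorphic at $0$. This proves a lemma.

\begin{lemma}\label{l:a}
If the jumps are rapid, every bounded solution of \eqref{rha}, \eqref{rhb} has a uniform asymptotic expansion $e^{i\theta\nu}\sum_{n\ge n_1}a_ne^{2\pi in\theta/h}$ as $b\to+\infty$. In particular, its exponents fall into finitely many classes modulo $2\pi/h$.
\end{lemma}

Now let $\Omega$ be homogeneous and simply connected, with Dirichlet conditions, and fix $k>0$. Let $f$ vanish on fixed small discs about the vertices. Near a corner $v$ of $\Omega$ with angle $\alpha$, in polar coordinates measured from its first edge,
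\[
U=\sum_{n\ge1}c_n\,I_{\nu_n}(kr)\sin\nu_n\varphi,\qquad\nu_n=n\pi/\alpha .
\]
For large $\Im\tau$ with $|\Re\tau|<\pi/2$, the standard Laplace transforms of $I_\nu$ read
\[
\int_0^\infty e^{-kr\cos\tau}\,\nu I_\nu(kr)\frac{\ud r}r=e^{i\nu\tau},\qquad k\sin\tau\int_0^\infty e^{-kr\cos\tau}I_\nu(kr)\ud r=ie^{i\nu\tau}.
\]
By Watson's lemma, $\Phi_s(\theta)\sim\sum_nc_ne^{i\nu_n\theta}$ for each half-corner $s$ at $v$ and each direction in $I_s$.

Each $c_n$ is a bounded linear functional of $f$. It is not zero, as one sees by taking for $U$ a radial cutoff of $I_{\nu_n}(kr)\sin\nu_n\varphi$. By Baire's theorem, some $f$ makes all $c_n$ nonzero at all corners. If Lemma~\ref{l:a} applies to $\Phi_s$, two of the $\nu_n$ are congruent modulo $2\pi/h$, so $\alpha/h$ is rational. The angles of $\Omega$ add up to a positive multiple of $\pi$. If every $\alpha/h$ is rational, so is $h/\pi$.

\begin{prop}\label{p:nec}
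Let $\Omega$ be a homogeneous simply connected polygon with Dirichlet conditions, and let $k>0$. There is an $f$, vanishing near the vertices, with the following property. Suppose a bounded $\Psi$ solves a finite system \eqref{rha}, \eqref{rhb} with rapid jumps. Suppose also that each corner of $\Omega$ has a half-corner $s$ such that $\Phi_s$, along some line with direction in $I_s$, is a translate of an entry of $\Psi$. Then all angles of $\Omega$ are rational multiples of $\pi$.
\end{prop}

\section{Other problems}\label{s:o}

\subsection{Decay rates and the Helmholtz equation}

The composite is again rational, with common diffusivity. We now allow any $k\ne0$ with $\Re k\ge0$. Let $\Gamma$ be a smooth odd graph that agrees with \eqref{gam} for $|b|\ge1$, where $a=\arg k\operatorname{sgn}b$ if $k$ is imaginary. For $|b|\ge1$ we still have $\Re\xi=m\omega_\varphi$, with $m\ge|k\sinh b|$. So \eqref{lim} holds, and \eqref{Gbd} holds for large $|b|$. The entire functions $\det(I-A_\pm)$ have finitely many zeros in $\overline S_\pm$.

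Call a solution of \eqref{rh} with $g=0$ \emph{admissible} if it has two further properties: $\Psi_{v,\lambda,-\epsilon}(\theta)=\Psi_{v,\lambda,\epsilon}(-\theta)$, and $Q_\pm\Pi_\pm^{\mathsf T}\Psi$ stays bounded near those zeros. The jump relations are required away from the zeros. Every $U\in\ker(L+k^2)$ gives an admissible $\Psi$. If $\Psi=0$, then all Cauchy data vanish by \eqref{x}, and $U=0$. We show in three steps that every admissible $\Psi$ arises in this way.

\emph{Entire transforms.} Define $\mathbf x$ by \eqref{x} with $\mathbf f_\pm=0$. We use three times that a solution of the relations is determined by its selected entries. First, $\mathbf x$ inherits the symmetry of $\Psi$. Second, \eqref{rha} shows that $\mathbf x$ is continuous across $\Gamma$. Third, $\mathbf x(\tau+h/2)$ and $\mathbf x(\tau-h/2)$ both assign values to the transforms $W$ at the points $\alpha\pm\tau$, $\alpha\in h\mathbb Z$. These assignments agree by \eqref{rhb}, since \eqref{M} was derived from the relations alone. The zeros of the determinants give removable singularities. So the entries of $\mathbf x$ join into entire $2\pi$-periodic functions $W^T_{pq}$ that satisfy \eqref{fres}, and \eqref{gr} with $f=0$.

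\emph{Growth.} Lemma~\ref{l:a}, the symmetry and \eqref{rhc} give $\Phi_s=\pm ic_s+O(e^{-\varepsilon|b|})$ as $b\to\pm\infty$, for directions in $I_s$ and some $\varepsilon\in(0,1)$. The two halves of a corner have the same $c_s$, because $G\to I$. So do the two sides of an edge, because odd parts are continuous. Hence $c_s=c_v$ depends only on the vertex, and it vanishes at the ends of Dirichlet edges. The functions
\[
W^0_{pq}=i\operatorname{sgn}(b)\big(c_pe^{-\xi\cdot p}-c_qe^{-\xi\cdot q}\big)
\]
satisfy all the relations. Apply Lemma~\ref{l:t} to $W-W^0$ along each generic direction. The exit terms tend to zero, since the orbit of $\theta$ is finite. For large $|b|$ we find
\[
|W^T_{pq}-W^0_{pq}|\le Ce^{-\varepsilon|b|}\max\big(|e^{-\xi\cdot p}|,|e^{-\xi\cdot q}|\big).
\]
The constant does not depend on the direction, so by continuity the bound holds in all directions.

\emph{Reconstruction.} Splitting into even and odd parts, write $\Phi^T_{pq}=\hat D_1(z)+k\sin(\theta-\alpha)\hat D_0(z)$, where $z=k\cos(\theta-\alpha)$ and $\hat D_0,\hat D_1$ are entire. For large $|z|$ the last bound gives
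\[
|\hat D_1|+\big|z\hat D_0-c_p+c_qe^{-z\ell}\big|\le C|z|^{-\varepsilon}\big(1+|e^{-z\ell}|\big).
\]
By the Paley--Wiener--Schwartz theorem, $\hat D_1$ is the transform of some $D_1\in H^{-1/2}(\mathbb R)$ supported in $[0,\ell]$. Likewise $D_0$ is the linear interpolant of $c_p,c_q$ plus an element of $H^{1/2}(\mathbb R)$ supported in $[0,\ell]$. The three sides of $T$ thus define data in $H^{1/2}(\partial T)\times H^{-1/2}(\partial T)$.

Form the combined single and double layer potential of these data. For distant $x$, the addition theorem shows that $K_0(k|x-\cdot|)$ is a limit in $C^1(T)$ of combinations of the functions $e^{-\xi\cdot y}$. By \eqref{gr} the potential vanishes far from $T$, and hence everywhere outside $T$. By the jump relations \cite[Ch.~6]{McLean}, inside $T$ it is an $H^1$ solution of $\Delta U=k^2U$ with the given Cauchy data. By \eqref{fres} these pieces form a weak solution of $(L+k^2)U=0$. Its normal derivative equals $D_1$ on each side separately, because $H^{-1/2}$ contains no nonzero distribution supported at a point. Its selected transforms are therefore $\Psi$.

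\begin{prop}\label{p:e}
For a rational composite of common diffusivity and any $k\ne0$ with $\Re k\ge0$, the map $U\mapsto\Psi$ is an isomorphism from $\ker(L+k^2)$ onto the admissible solutions of the homogeneous problem \eqref{rh}. The nonzero decay rates of the body are exactly the numbers $-k^2$ for which a nonzero admissible solution exists.
\end{prop}

Subtracting two solutions shows that, for every other such $k$, the inhomogeneous problem \eqref{rh} has exactly one symmetric solution for which \eqref{x} has no poles. The reduction thus applies to the Helmholtz equation at every non-resonant frequency.

\subsection{Unequal diffusivities}\label{s:d}

Finally, let both the angles and the materials be arbitrary. We do not obtain a finite Riemann--Hilbert problem in this generality, but a standard resolvent expansion reduces the problem to the one already solved.

Rescale time so that $\eta=1-\rho/\kappa$ satisfies $|\eta|\le q<1$. Choose $\vartheta>\pi/4$ with $\sin2\vartheta>q$. Formula \eqref{inv} holds with $U$ defined by
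\[
(L+k^2)U=(1-\eta)u_0+k^2\eta U .
\]
Let $\mathcal R=(L+k^2)^{-1}$. The spectral theorem gives $\|k^2\mathcal R\|\le1/\sin2\vartheta$ on $D_{k_0}$. By the H\"older estimate of Section~\ref{s:v}, $\mathcal R$ maps $L^2$ into $C(\overline\Omega)$, uniformly for those $k$. Iteration gives the last result.

\begin{prop}
For every polygonal composite, the solution of \eqref{heat} is
\[
u(\cdot,t)=\frac1{\pi i}\sum_{n=0}^\infty\int_{\partial D_{k_0}}ke^{k^2t}\,\mathcal R\,(k^2\eta\mathcal R)^n(1-\eta)u_0\ud k ,
\]
where $\mathcal R$ is given by \eqref{series}, Lemma~\ref{l:t} and \eqref{rep}. For each $t>0$ the series converges uniformly on $\overline\Omega$, at the geometric rate $q/\sin2\vartheta$. If the composite is rational, each term is given by finitely many quadratures involving the same matrix $Y$.
\end{prop}

\end{document}
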